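# Iterates of the core model without countable closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume there is no inner model with a Woodin cardinal. Schindler proved that if $\pi:V\to M$ is elementary and ${}^\omega M\subseteq M$, then $K^M$ is an iterate of $K$. We replace countable closure by the condition that, in $K^M$, the successors of the measurable cardinals $\ge\mathrm{crit}(\pi)$ have uncountable cofinality in $V$. The result holds for arbitrary embeddings of $K$ into weasels. We also show that the conclusion can fail for an embedding $V\to M$ that violates the condition at exactly one cardinal.

## 1. Introduction

Throughout, $\Omega$ is measurable, there is no inner model with a Woodin cardinal, and $K$ is Steel's core model of height $\Omega$ [St]. A *weasel* is a premouse of height $\Omega$. An ordinal is *measurable in* a premouse if it is the critical point of a total extender on its sequence. Cofinalities are computed in $V$ unless stated otherwise.

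### Previous results

Schindler [S1] proved that if $\pi:V\to M$ comes from a finite coarse iteration tree and ${}^\omega M\subseteq M$, then $K^M$ is an iterate of $K$ and $\pi\restriction K$ is the iteration map. In [S3] he removed the assumption on the origin of $\pi$, and even the need for an embedding, but kept the closure hypothesis. To my knowledge this is the best result of its kind.

Without closure, the following were known.

* Jensen proved that below $0^{\P}$ every universal weasel is an iterate of $K$. Steel showed that somewhat higher up this fails in a generic extension of $K$; see [S2, Lemma 8.21].
* Schlutzenberg settled the finitely generated case. Countably complete ultrafilters in mice are given by finite iteration trees [Sz1], and a mouse finitely generated above its projectum is an iterate of its core [Sz3]. In [Sz1, §1] he asks whether a total wellfounded extender in a mouse must be the extender of an iteration map.

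### New results

**Theorem A.** *Let $j:K\to W$ be a nontrivial elementary embedding into a weasel. Suppose that*
$$\mathrm{cf}(\mu^{+W})>\omega\quad\text{for every }\mu\ge\mathrm{crit}(j)\text{ that is measurable in }W.\tag{C}$$
*Then $W$ is the last model of a normal tree $\mathcal T$ on $K$, of length at most $\Omega+1$, whose main branch does not drop.*

*If moreover $j$ fixes unboundedly many ordinals below $\alpha^+$ for every sufficiently large inaccessible $\alpha<\Omega$, then $j=i^{\mathcal T}$.*

Following Steel, call a normal coarse tree on $V$ *nice* if each of its extenders is short and, in the model it comes from, has strength equal to its length, this length being inaccessible but not measurable.

**Corollary B.** *Let $\pi:V\to M$, with $M$ transitive, be given by a short or long extender in $V_\Omega$. Suppose that*

$(\dagger)$ *every uncountable regular cardinal of $M$ that is not measurable in $M$ has uncountable cofinality in $V$.*

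*Then $K^M$ is a normal iterate of $K$, and $\pi\restriction K$ is the iteration map. Condition $(\dagger)$ holds if ${}^\omega M\subseteq M$. It also holds whenever $\pi$ is the iteration map of a nice tree on $V$ of any length $<\Omega$ with extenders in $V_\Omega$.*

Thus, for nice trees, both finiteness and closure can be deleted from the theorem of [S1]. For general embeddings some hypothesis is needed.

**Theorem C.** *Suppose the sequence of $K$ contains a total extender $E$, and $\kappa$ is measurable in $K$ with $\mathrm{crit}(E)<\kappa<\kappa^{++K}<\mathrm{lh}(E)$. Then there is a short extender $F\in K$ such that $\mathrm{Ult}(K,F)$ is wellfounded but is not a normal iterate of $K$.*

*If in addition the universe of $K$ is $V_\Omega$, then $F$ gives $\pi:V\to M$ such that $K^M$ is not a normal iterate of $K$, and* (C) *fails at exactly one cardinal.*

So the closure hypothesis of [S3] cannot simply be omitted, and (C) cannot be waived at even one cardinal. Theorem C also answers Schlutzenberg's question negatively for normal trees.

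Schindler's theorems also cover core models with Woodin cardinals, and [S3] covers inner models without an embedding. I do not treat those settings.

**Method.** As in [S1], Theorem A reduces to the iterability of a phalanx. Schindler uses closure to put a countable counterexample into $M$. We use absoluteness and $j$ to put one into $K$ itself, where iterable premice are automatically strong (Lemma 4). Condition (C) provides countable evidence for the required iterability (Lemmas 5 and 6), and this evidence survives the transfer. The use of absoluteness in place of closure goes back to [MSch].

## 2. Background

Premice are those of [MS]. We write $P|\alpha$ for a level including its top extender, $P\|\alpha$ for its passive version, $o(P)$ for the height of $P$, and $\nu(E)$ for the natural length of $E$. Type 3 premice are squashed as usual.

*Normal* trees apply each extender to the earliest possible model, to the longest possible segment, and at the largest possible degree. Models of $\mathrm{ZFC}^-$ have degree $0$. *Iterable* means normally $(\Omega+1)$-iterable.

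### 2.1. The core model

The following facts are from [St, §§2–5, 8].

**(K1)** $K$ is 1-small, has no Woodin cardinals, and is iterable, also for stacks. The Dodd–Jensen lemma holds: if $\mathcal T$ is normal on $K$ and $j:K\to W\trianglelefteq M^{\mathcal T}_\infty$ is elementary, then $W=M^{\mathcal T}_\infty$, the main branch does not drop, and $i^{\mathcal T}(\alpha)\le j(\alpha)$ for all $\alpha$.

**(K2)** $\alpha^{+K}=\alpha^+$ for stationarily many inaccessible $\alpha<\Omega$. Every iterable weasel with this property is universal. $K$ embeds elementarily into every universal weasel, and the only elementary embedding $K\to K$ is the identity.

**(K3)** For inaccessible $\theta<\Omega$, let $K^\theta$ be the linear iterate of $K$ that uses the order zero measure on each $K$-measurable above $\theta$ once. It is a definable class of $K$, and $K^\theta|\theta=K|\theta$. It is a soundness witness for $K|\theta$: $\Omega$ is thick in $K^\theta$, and $K|\theta\subseteq\mathrm{Hull}^{K^\theta}(\Gamma)$ for every thick $\Gamma$.

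### 2.2. Fine structure

**(F1)** (Initial segment condition [MS].) Let $E$ be on the sequence of $P$, with critical point $\kappa$. Then the normal measure of $E$ is on the sequence of $P$. If $\kappa^{+P|\mathrm{lh}(E)}\le\alpha<\nu(E)$, then $E\restriction\alpha\in P\|\mathrm{lh}(E)$, but $E\restriction\alpha$ does not belong to an ultrapower by $E\restriction\alpha$.

**(F2)** (Associativity; see [MSS], [Sz2].) Let $P$ have a type 2 top extender $F$ that applies to $S$ at degree $m$. Let $E$ be an extender over $P$ with $\mathrm{crit}(F)<\mathrm{crit}(E)<\nu(F)$. Then
$$\mathrm{Ult}_m(\mathrm{Ult}_m(S,F),E)=\mathrm{Ult}_m(S,F^{\mathrm{Ult}_0(P,E)}),$$
and the ultrapower maps commute. The same holds for direct limits of such ultrapowers.

**(F3)** (Condensation [Sz3].) Let $S$ be $m$-sound and $(m,\omega_1+1)$-iterable, and let $\mu$ be a cardinal of $S$. Let $C\in S$ be $(m+1)$-sound with $\rho^C_{m+1}=\mu<\rho^C_m$. If some $m$-lifting map $C\to S$ is the identity on $\mu$, then $C\lhd S$.

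**(F4)** (Finite generation [Sz3].) Let $Q$ be $m$-sound and $(m,\omega_1+1)$-iterable, with $Q=\mathrm{Hull}^Q_{m+1}(\rho\cup\{q\})$ where $\rho=\rho^Q_{m+1}$. Then $Q$ is a nondropping iterate of its $(m+1)$-core by a finite $m$-maximal tree. All critical points in this tree are $\ge\rho$, unless $m=0$ and the core has a type 2 top extender with critical point below $\rho$.

**(F5)** If $\mu<\zeta$ are uncountable cardinals of $K$ and $y\in K|\zeta$, then there are $J\lhd K|\mu^{+K}$ and an elementary $\pi:J\to K|\zeta$ with $\pi\restriction(\mu+1)=\mathrm{id}$ and $y\in\mathrm{ran}(\pi)$.

To see (F5), note that the least counterexample $(\mu,\zeta,y)$ would be definable in $K|\zeta'$ for a large successor cardinal $\zeta'$. The collapse of $\mathrm{Hull}^{K|\zeta'}(\mu)$ is a level of $K$ by [Sz1, Lemma 2.13], and the preimage of $K|\zeta$ in it serves as $J$.

We also use the standard fact that a degree $n$ ultrapower of a solid premouse, by a weakly amenable extender with critical point $\ge\rho_{n+1}$, preserves $\rho_{n+1}$ and $p_{n+1}$.

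### 2.3. Phalanxes

For a cardinal $\delta$ of a premouse $N$, let $I(N,\delta)$ be the set of $\mu<\delta$ that are measurable in $N$. Our *phalanxes* have the form
$$\mathcal B=(\langle P_\mu:\mu\in I(N,\delta)\rangle,N,\delta),\qquad\text{where }P_\mu\|\mu^{+P_\mu}=N|\mu^{+N}.$$
The $P_\mu$ and $N$ are the *roots*. Each root comes with a degree $n$ and is $n$-sound, and $\mu<\rho_n^{P_\mu}$.

A tree on $\mathcal B$ starts with $N$ and uses extenders of increasing lengths $>\delta$. An extender with critical point $\mu<\delta$ is applied to $P_\mu$. The others follow the rules for normal trees. Any such $\mu$ does belong to $I(N,\delta)$: by (F1) and the agreement between models, the normal measure of the extender is on the sequence of $N$.

Fix $\theta$. For a $K$-cardinal $\mu<\theta$, call $R$ *based at $\mu$* if $o(R)>\mu^{+K}$ and $R$ is an initial segment of the last model of a normal tree on $K^\theta$, of length $<\Omega$, all of whose extenders have length $>\mu^{+K}$.

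**(K4)** If $\delta<\theta$ is a cardinal of $K$, and $(\langle R_\mu\rangle,K|\delta^{+K},\delta)$ is a phalanx in which each $R_\mu$ is based at $\mu$, then this phalanx is iterable.

This is a case of [St, Lemma 6.9]. See the proof of [SS, Theorem 2.3] for its use with soundness witnesses.

**Lemma 1 (copying).** *Let $\bar{\mathcal B}=(\langle D_\mu\rangle,\bar N,\bar\delta)$ and $\mathcal B=(\langle R_\mu\rangle,N,\delta)$ have passive last roots. Let $\sigma:\bar N\to N$ be elementary with $\sigma(\bar\delta)=\delta$. Suppose that for each $\mu$, the roots $D_\mu$ and $R_{\sigma(\mu)}$ have the same degree $n$, and there is a near $n$-embedding $e:D_\mu\to R_{\sigma(\mu)}$ with*
$$e(A)\cap\sigma(\mu)=\sigma(A)\quad\text{for all }A\subseteq\mu\text{ in the domain of }e.\tag{1}$$
*If $\mathcal B$ is iterable, then $\bar{\mathcal B}$ is iterable by copying. The copy maps agree with $\sigma$ on the subsets of $\bar\delta$ in their domains.*

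*Proof.* This is the usual copying construction, except that $e(\mu)$ may exceed $\sigma(\mu)$. Suppose that $\bar E$, from the $\alpha$th model, is applied to $D_\mu$, and let $E$ be its copy under $\pi_\alpha$. Define
$$\pi_{\alpha+1}([a,f]_{\bar E})=[\pi_\alpha(a),\ e(f)\restriction[\sigma(\mu)]^{|a|}]_E .$$
By (1), $A\in\bar E_a$ if and only if $e(A)\cap[\sigma(\mu)]^{|a|}\in E_{\pi_\alpha(a)}$. So the proof of the shift lemma applies. If $f$ takes values in $D_\mu|\mu$, then $e(f)\restriction[\sigma(\mu)]^{|a|}=\sigma(f)$. This gives the usual agreement between $\pi_{\alpha+1}$ and $\pi_\alpha$. ∎

### 2.4. Absoluteness of iterability

Call a premouse *properly small* if it is a passive 1-small model of $\mathrm{ZFC}^-$ with a largest cardinal and no Woodin cardinals. Call a phalanx in $V_\Omega$ *small* if its last root is properly small, and each other root $P_\mu$ is either properly small, or 1-small and $\mu$-sound with $\rho_{n+1}\le\mu$, where $n$ is its degree. A single properly small premouse counts as a small phalanx.

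A *hull* of a small phalanx is its image under the collapse of a countable $X\prec V_\Omega$ containing it. If a phalanx has weasel roots, a *truncation* cuts each of them at its own successor of a fixed large inaccessible $\zeta<\Omega$.

For a tree $\mathcal U$ of limit length, let $Q(\mathcal U)$ be the first level of $L(\mathcal M(\mathcal U))$ that projects below $\delta(\mathcal U)$ or definably refutes its Woodinness. A *witness* against a small phalanx $\mathcal B$ consists of:

* a countable $\bar{\mathcal B}$ with an elementary embedding into $\mathcal B$;
* a countable putative tree $\mathcal U$ on $\bar{\mathcal B}$;
* a countable transitive model of $\mathrm{ZFC}^-$, in which $\bar{\mathcal B}$ and $\mathcal U$ are countable, satisfying: "either $\mathcal U$ has an illfounded last model, or $Q(\mathcal U)$ exists and no cofinal branch $b$ has $Q(\mathcal U)\trianglelefteq M_b^{\mathcal U}$".

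The following are the standard consequences of the branch uniqueness theorem below a Woodin cardinal. See [MS, §6], [St, §2 and 6.14], and the proof of [SS, Theorem 2.3].

**(A1)** A tree on a small phalanx has at most one cofinal wellfounded branch.

**(A2)** A small phalanx $\mathcal B$ is not iterable if and only if there is a witness against it. In that case $\bar{\mathcal B}$ can be chosen to be a hull of $\mathcal B$. The phalanx $\bar{\mathcal B}$ of any witness is not iterable.

**(A3)** A phalanx whose truncations are all small and iterable is iterable.

Witnesses whose models have height at most a given ordinal are the branches of a tree of attempts. So if such a witness exists, there is one in every transitive model of $\mathrm{ZFC}^-$ that contains $\mathcal B$ and that ordinal.

## 3. Three lemmas on phalanxes

### 3.1. Comparison

Let $N\in V_\Omega$ be properly small, and let $\delta<\theta$ be a cardinal of $N$. Let $\mathcal T$ be a normal tree on $K^\theta$ whose extenders have length $\le\delta$ and whose last model $M_\beta$ satisfies $M_\beta|\delta=N|\delta$.

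For $\mu\in I(N,\delta)$, let $\beta(\mu)$ be the least $\eta$ such that $\eta=\beta$ or $\mu<\nu(E_\eta)$. Let $P_\mu$ be the longest initial segment of $M_{\beta(\mu)}$ having the same subsets of $\mu$ as $N$. Give it the degree $n$ that a normal tree would use for critical point $\mu$. The lengths of the $E_\eta$ are cardinals of $N$, so $(\langle P_\mu\rangle,N,\delta)$ is a phalanx. We call it the phalanx *derived from $\mathcal T$ and $N$*.

The extenders used before $\beta(\mu)$ have their generators below $\mu$. Hence one of the following holds:

* $P_\mu$ is a weasel in which $\Omega$ is thick, and $P_\mu|\theta\subseteq\mathrm{Hull}^{P_\mu}(\mu\cup\Gamma)$ for every thick $\Gamma$;
* $P_\mu\in V_\Omega$ is $\mu$-sound, with $\rho_{n+1}\le\mu<\rho_n$.

The next argument is standard; compare [St, 8.6] and [MSS, §3].

**Lemma 2.** *Suppose the derived phalanx is iterable. Compare it with $M_\beta$, continuing $\mathcal T$ normally, to get trees $\mathcal U$ and $\mathcal X\supseteq\mathcal T$. Then both have length $<\Omega$, the main branch of $\mathcal U$ starts at $N$ and does not drop, and $M^{\mathcal U}_\infty\trianglelefteq M^{\mathcal X}_\infty$.*

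*Proof.* Let $Z=M_\infty^{\mathcal U}$, and let $b$ be the main branch of $\mathcal U$. The universality argument of [St, §3] gives $Z\trianglelefteq M^{\mathcal X}_\infty$ and leaves two alternatives to the conclusion.

1. The branch $b$ starts at a weasel root and does not drop. Then $Z=M^{\mathcal X}_\infty$, the main branch of $\mathcal X$ does not drop, and the branch embeddings on the two sides have a common thick set $\Gamma$ of fixed points.
2. The branch $b$ drops in model or degree, or starts at a root $P_\mu\in V_\Omega$. Then $Z$ is unsound, so $Z=M^{\mathcal X}_\infty$ and the main branch of $\mathcal X$ drops. Let $n$ be largest such that $Z$ is $n$-sound.

On each main branch, consider only the part from the last drop onward, or the whole branch if there is no drop. Let $G$ be the first extender on this part of $b$. Let $\kappa=\mathrm{crit}(G)$, let $P$ be the premouse to which $G$ is applied, and let $k:P\to Z$ be the branch embedding.

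Put $Y=\mathrm{Hull}^Z(\kappa\cup\Gamma)$ in case 1, and $Y=\mathrm{Hull}^Z_{n+1}(\kappa\cup\{\vec p^{\,Z}_{n+1}\})$ in case 2. Then $Y\subseteq\mathrm{ran}(k)$. By the properties of the roots, or by the soundness of $P$ at a drop,
$$\kappa\notin Y,\qquad k(A)\in Y\ \text{ for all }A\in\mathcal P(\kappa)\cap Z.\tag{2}$$

Let $E$ be the first extender with $\nu(E)>\kappa$ on the relevant part of the main branch of $\mathcal X$. Let $P'$ be the premouse to which it is applied, and $k':P'\to Z$ the branch embedding. The earlier extenders on this part have their generators below $\kappa$.

*If $E$ does not exist or $\mathrm{crit}(E)>\kappa$,* then $\kappa\in Y$. This follows from (K3) in case 1 and from the soundness of the core in case 2. It contradicts (2).

*If $\mathrm{crit}(E)<\kappa$,* the natural map $\mathrm{Ult}(P',E\restriction\kappa)\to Z$ is the identity on $\kappa$, and its range includes $Y$. By (2), every subset of $\kappa$ in $Z$ belongs to $\mathrm{Ult}(P',E\restriction\kappa)$. But $E\restriction\kappa$ is coded by such a subset, contradicting (F1).

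*If $\mathrm{crit}(E)=\kappa$,* then $Y\subseteq\mathrm{ran}(k')$. So (2) gives $k(A)\cap k'(\kappa)=k'(A)$ for all $A\in\mathcal P(\kappa)\cap Z$. Thus $E$ and $G$ agree below $\min(\nu(E),\nu(G))$. If $\nu(E)\ne\nu(G)$, then by (F1) the shorter extender belongs to $Z$ and collapses its own length, which is a cardinal of $Z$. Otherwise $E=G$ was used on both sides at the same stage of the comparison. Both are impossible. ∎

### 3.2. Removing special roots

Hulls of certain active roots need not be premice. We replace those roots by ultrapowers, adapting the treatment of protomice in [MSS].

Let $\mathcal B=(\langle P_\mu\rangle,N,\delta)$ be a phalanx, and write $P_\delta=N$. If $N$ is active, assume that $\delta$ is a limit cardinal of $N$. Call a root $P_\mu$ *special* if it has degree $0$ and a type 2 top extender $F$ with $\kappa=\mathrm{crit}(F)<\mu$. Then $\kappa\in I(N,\delta)$ by (F1). Define recursively
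$$S_\mu=\begin{cases}\mathrm{Ult}(S_\kappa,F),\text{ with the degree of }S_\kappa,&\text{if }P_\mu\text{ is special},\\ P_\mu&\text{otherwise,}\end{cases}$$
and put $\mathcal B^*=(\langle S_\mu\rangle,S_\delta,\delta)$.

If $P_\mu$ is special, then $S_\mu$ agrees with $P_\mu$ below $o(P_\mu)$, which is a cardinal of $S_\mu$. Since $i_F(\kappa)>\mu$, induction shows that no $S_\mu$ is special.

**Lemma 3.** *Suppose all $S_\mu$ are wellfounded. Then $\mathcal B$ is iterable if and only if $\mathcal B^*$ is. The strategies correspond under a translation $\mathcal U\mapsto\mathcal U^*$ of trees, and every passive initial segment of $M^{\mathcal U}_\infty$ is an initial segment of $M^{\mathcal U^*}_\infty$.*

*Proof.* Let $\mathcal U$ be a tree on $\mathcal B$. Call a node $\alpha$ *special* if it lies at or above a special root, with no drop in between. Its top extender then has the same critical point $\kappa$ as that of the root. Put $M^*_\alpha=\mathrm{Ult}(S_\kappa,F^{M_\alpha})$ for special $\alpha$, and $M_\alpha^*=M_\alpha$ otherwise.

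Call step $\alpha$ *idle* if $\alpha$ is special and $E_\alpha=F^{M_\alpha}$. Then $M_{\alpha+1}=\mathrm{Ult}(P_\kappa,E_\alpha)$, so $M^*_{\alpha+1}=M^*_\alpha$. This is immediate if $P_\kappa$ is not special, and follows from (F2) if it is.

An idle step passes to a node above a root of smaller index. So consecutive idle steps group the nodes into finite blocks. Let $\mathcal U^*$ have one node for each block, with model $M^*_\alpha$, and let it use the non-idle extenders.

*Successor steps.* Let $E=E_\xi$ be non-idle. It is on the sequence of $M_\xi^*$. If $\mathrm{crit}(E)=\mu<\delta$, then $M_{\xi+1}^*=\mathrm{Ult}(S_\mu,E)$, trivially or by (F2).

Otherwise let $\beta$ be the $\mathcal U$-predecessor of $\xi+1$. Natural lengths increase along the tree, so normality selects the block of $\beta$ as the predecessor in $\mathcal U^*$. If $\beta$ is not special, the two trees do the same thing. If $\beta$ is special, then $o(M_\beta)$ is a cardinal of $M^*_\beta$ below its relevant projectum. So either both trees drop to the same proper initial segment of $M_\beta$, or neither drops and (F2) gives $M_{\xi+1}^*=\mathrm{Ult}(M_\beta^*,E)$.

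*Limit steps.* A branch of $\mathcal U$ can use an idle extender only as its first extender. So a tail of a cofinal branch $b$ of $\mathcal U$ determines a cofinal branch $c$ of $\mathcal U^*$.

Conversely, let $E_\xi$ and $E_{\xi'}$ be consecutive extenders on a cofinal branch $c$ of $\mathcal U^*$. In $\mathcal U$, $E_{\xi'}$ is applied either at $\xi+1$ or at a later node of the same block. In the second case the index of the root decreases. This happens only finitely often along $c$, so a tail of $c$ determines a cofinal branch $b$ of $\mathcal U$.

These operations are mutually inverse, and $M_c^{\mathcal U^*}=M_b^*$ by (F2).

*Iterability.* If $M^*_\alpha$ is wellfounded, so is $M_\alpha$. Hence a strategy for $\mathcal B^*$ induces one for $\mathcal B$.

Conversely, suppose $\mathcal B$ is iterable. Each $M_\alpha^*$ is wellfounded, because it is reached from $M_\alpha$ by finitely many idle steps. When a tree on $\mathcal B^*$ chooses an extender $E$ from $M_\alpha^*$, take idle steps in $\mathcal U$ as long as the current node is special and its model has height below $\mathrm{lh}(E)$. Then use $E$. This produces a tree $\mathcal U$ whose translation is the given tree.

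The last assertion of the lemma follows from the agreement between $M_\alpha$ and $M^*_\alpha$. ∎

### 3.3. Mice that belong to $K$

The next proof lifts a phalanx into its last root, as in [Sz1, §2].

**Lemma 4.** *Let $\mu$ be an uncountable cardinal of $K$, with $\lambda=\mu^{+K}<\theta$. Let $R\in K$ be properly small and iterable, with $K|\lambda\lhd R$. Then there is an elementary $k:R\to R'$ such that $k\restriction\lambda=\mathrm{id}$ and $R'$ is based at $\mu$.*

*Proof.* By Lemma 2 with $\mathcal T$ trivial, it suffices to show that the phalanx $(\langle K^\theta:\kappa\in I(R,\lambda)\rangle,R,\lambda)$ is iterable.

Suppose it is not. By (A2), (A3) and absoluteness, $K$ contains a witness against one of its truncations. Let $\bar{\mathcal B}$ be the phalanx of this witness. The images of its roots other than the last lie in an elementary substructure $y$ of a level of $K^\theta$, where $y$ belongs to $K$ and is countable there.

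The weasel $K^\theta$ is a direct limit of finite products of measures of $K$ on cardinals above $\theta$. By their countable completeness in $K$, there is in $K$ an elementary $r:y\to K|\zeta$, for some successor cardinal $\zeta$, that fixes $y\cap K|\theta$ pointwise.

Apply (F5) to $\mathrm{ran}(r)$ to get $\pi:J\to K|\zeta$. Then $\pi^{-1}\circ r$ embeds $y$ into $J\lhd K|\lambda\lhd R$ and fixes all subsets of $\mu$ in $y$.

So the last root of $\bar{\mathcal B}$ embeds into $R$, the other roots embed into a level of $R$, and the maps agree on the relevant power sets. Trees on $\bar{\mathcal B}$ therefore copy to trees on $R$, with models embedded into initial segments. When an extender returns to one of the earlier roots, its copy $E$ is applied to $R$, and the shift lemma embeds the new model into $i_E(J)$. Thus $\bar{\mathcal B}$ is iterable, contradicting (A2). ∎

## 4. Proof of Theorem A

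### 4.1. Setup

Compare $K$ with $W$, and suppose toward a contradiction that the $W$-side has to move. Let $\xi$ be the index of its first extender, and let $\mathcal T$ be the tree on $K$ built before that stage. Put $\delta=|\xi|^W$ and $I=I(W,\delta)$. Then $\delta<\xi<\delta^{+W}$.

Fix an inaccessible $\theta>\xi$, and regard $\mathcal T$ as a tree on $K^\theta$. For $\rho\in I\cup\{\delta\}$, let $\mathcal T_\rho$ be the part of $\mathcal T$ using extenders of length $\le\rho$. Let
$$\mathcal B_\rho=(\langle P_\mu:\mu\in I\cap\rho\rangle,\ W|\rho^{+W},\ \rho)$$
be derived from $\mathcal T_\rho$ and $W|\rho^{+W}$. The roots $P_\mu$ do not depend on $\rho$, since an extender of $\mathcal T$ of length $>\rho$ has natural length $\ge\rho$.

Define $S_\mu$ for $\mu\in I$ as in §3.2. It is an initial segment of the last model of a normal tree on $K^\theta$: follow $\mathcal T$ to $\beta(\mu)$, and then apply finitely many top extenders. So $S_\mu$ is wellfounded and iterable.

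If $\mu\in I$ and $\mu<\mathrm{crit}(j)$, then $K$ and $W$ agree below $\mu^{+K}$. All extenders of $\mathcal T$ then have length $>\mu^{+K}$, so $S_\mu=P_\mu=K^\theta$.

A *piece* of $S_\mu$ is a countable elementary substructure, containing $\mu$, of one of the following:

* $S_\mu$ itself, if $S_\mu\in V_\Omega$;
* $S_\mu|\zeta^{+S_\mu}$ for some cardinal $\zeta>\mu$ of $S_\mu$, if $S_\mu$ is a weasel.

We identify a piece with its transitive collapse when convenient. The next two lemmas contain the only uses of (C). In both, $\mu\in I$ and $\lambda=\mu^{+W}$.

**Lemma 5.** *Suppose $S=S_\mu\in V_\Omega$ has degree $m$, and $x$ is a piece of $S$. Then there are*

* *$C\lhd W|\lambda$ with $\rho_{m+1}^C=\mu<\rho_m^C$,*
* *a nondropping iterate $Q$ of $C$ by a finite $m$-maximal tree with all critical points $\ge\mu$, and*
* *a near $m$-embedding $i:x\to Q$ that fixes the subsets of $\mu$ in $x$.*

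*Proof.* We first show, by induction on $\mu$, that $S=\mathrm{Hull}_{m+1}^S(\mu\cup\{q\})$ for some $q$. If $P_\mu$ is not special, this follows from $\mu$-soundness.

Otherwise let $F$ be the top extender of $P_\mu$, with critical point $\kappa$. Choose a finite $s$ such that the standard parameter and the constants of $P_\mu$ have the form $i_F(f)(s)$. Consider the elements of $P_\mu$ of the form $i_F(f)(a,s)$ with $a\in[\mu]^{<\omega}$. They include cofinally many fragments of $F$, and so form a $\Sigma_1$-elementary substructure of $P_\mu$. By $\mu$-soundness this is all of $P_\mu$. Thus $\mu\cup s$ generates $F$, and the claim for $S=\mathrm{Ult}_m(S_\kappa,F)$ follows from the claim for $S_\kappa$.

Enlarge $x$ so that $q\in x$. Let $Q$ be the degree $m$ lift-up of the collapse of $x$ by the length $\mu$ extender of the uncollapse map [MSS, §2.5]. Since $S$ is not special, $Q$ is an $m$-sound premouse. There are an $m$-embedding $i:x\to Q$ and a weak $m$-embedding $\pi:Q\to S$ with $\pi\circ i=\mathrm{id}$ and $\pi\restriction(\mu+1)=\mathrm{id}$. Moreover $Q=\mathrm{Hull}^Q_{m+1}(\mu\cup\{i(q)\})$.

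The range of $\pi$ is the union of the ranges of countably many functions on $[\mu]^{<\omega}$. Each is $r\Sigma_m$-definable over $S$, or belongs to $S$ if $m=0$. Since $\mu<\rho_m^S$, each of these ranges is bounded in $\lambda$. As $S$ is not a weasel, $\mu\ge\mathrm{crit}(j)$, so $\mathrm{cf}(\lambda)>\omega$. Hence $\pi$ is not onto.

If $\pi$ were cofinal in $\rho_m^S$, it would be $r\Sigma_{m+1}$-elementary, and therefore onto. So it is bounded in $\rho^S_m$. Consequently $\mathrm{Th}^Q_{m+1}(\mu\cup\{i(q)\})\in S$, and $Q\in S|\lambda=W|\lambda$. Since $\mu$ is a cardinal of $S$, it follows that $\rho^Q_{m+1}=\mu$.

The premouse $Q$ is iterable via $\pi$. Its core $C$ is a level of $W|\lambda$ by (F3), and (F4) gives the finite tree. The exception in (F4) does not arise, because $S$ is not special. ∎

**Lemma 6.** *Suppose $S=S_\mu$ is a weasel, $\mu\ge\mathrm{crit}(j)$, and $x$ is a piece of $S$. Then there are*

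* *a tree $\mathcal Y$ on $\mathcal B_\mu$ of length $<\Omega$,*
* *a passive $Z\trianglelefteq M^{\mathcal Y}_\infty$ of height $<\Omega$, and*
* *an elementary $k:x\to Z$ with $k(A)\cap\mu=A$ for all $A\in x\cap\mathcal P(\mu)$.*

*Proof.* Say $x\prec N\lhd S$, and let $Q$ be the collapse of $\mathrm{Hull}^N(\mu\cup x)$. For finite $a\subseteq x$, the set $\mathrm{Hull}^N(\mu\cup a)$ belongs to $S$ and has size $\mu$ there. So (C) gives $\mu^{+Q}<\lambda$.

Let $\kappa$ range over $I\cap\mu$. The phalanx $(\langle P_\kappa\rangle,P_\mu,\mu)$ is iterable. Indeed, a tree on it is a normal continuation of $\mathcal T\restriction(\eta+1)$, where $\eta$ is least such that its first extender is on the sequence of $M^{\mathcal T}_\eta$.

By Lemma 3, $(\langle S_\kappa\rangle,S,\mu)$ is iterable. By copying, so is $(\langle S_\kappa\rangle,Q,\mu)$. By Lemma 3 again, so is $(\langle P_\kappa\rangle,Q,\mu)$.

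This last phalanx is derived from $\mathcal T_\mu$ and $Q$. Lemma 2 gives $\mathcal X\supseteq\mathcal T_\mu$ and a branch embedding $Q\to Z\trianglelefteq M^{\mathcal X}_\infty$ that is the identity on $\mu$. Let $k$ be its composition with the collapse map. Note that $\mu^{+Z}=\mu^{+Q}<\lambda$.

The last model of $\mathcal T_\mu$ agrees with $W$ below $\lambda$. If $\mathcal X$ uses no extender with length in $(\mu,\lambda)$, then $M^{\mathcal X}_\infty$ also agrees with $W$ below $\lambda$. In that case $Z\lhd W|\lambda$, and we take $\mathcal Y$ trivial.

Otherwise the first extender of $\mathcal X$ after $\mathcal T_\mu$ is on the sequence of $W|\lambda$. Any extender with critical point $\ge\mu$ that returns to the last model of $\mathcal T_\mu$ then drops to a proper initial segment of $W|\lambda$. So the rest of $\mathcal X$ is a tree $\mathcal Y$ on $\mathcal B_\mu$ with the same last model. ∎

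### 4.2. The main step

**Proposition 7.** *$\mathcal B_\delta$ is iterable.*

*Proof.* Suppose not. By (A2) and (A3), some hull of a truncation of $\mathcal B_\delta$ is the phalanx of a witness.

**Step 1: moving the counterexample into $K$.** Let $\Phi$ be a sentence, true in $(H_{\Omega^+};\in,K,W,j,\mathcal T,\xi,\theta)$, that records:

* the existence of this hull and witness;
* the definitions and facts of §4.1;
* the conclusions of Lemmas 5 and 6;
* that there is no witness against any properly small level of a weasel $S_\mu$.

Collapse a countable elementary submodel. For a sufficiently large $\gamma<\Omega$ with $K|\gamma\prec K$, this gives a countable transitive $H\models\mathrm{ZFC}^-+\Phi$ and an elementary map $W^H\to W|j(\gamma)$.

The tree of attempts to build such a model and map, together with an order-preserving map of the model's ordinals into $j(\gamma)$, belongs to $W$. It is illfounded, so it has a branch in $W$. By the elementarity of $j$, there are $H,\sigma\in K$ such that $H$ is a countable transitive model of $\mathrm{ZFC}^-+\Phi$ and
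$$\sigma:W^H\to K|\gamma$$
is elementary.

For the rest of this proof, $W,j,I,\delta,S_\mu,\mathcal B_\rho$, pieces and hulls are those of $H$. The letter $K$ still denotes the true core model. Fix an inaccessible $\theta'$ with $\gamma<\theta'<\Omega$, and let "based" refer to $K^{\theta'}$.

**Claim.** *Let $\mu\in I$, let $m$ be the degree of $S_\mu$, and let $x$ be a piece of $S_\mu$. Then there are an $m$-sound $R$ based at $\sigma(\mu)$, with $\rho_m^R>\sigma(\mu)^{+K}$, and a near $m$-embedding $e:x\to R$ satisfying* (1).

**Step 2: a consequence of the Claim.** Suppose $\rho\in I\cup\{\delta\}$ and the Claim holds below $\rho$. Let $\bar{\mathcal B}$ be the hull of a truncation of $\mathcal B_\rho$ given by $X$.

The roots of $\bar{\mathcal B}^*$ are $X\cap W|\rho^{+W}$ and pieces of the $S_\kappa$ for $\kappa\in X\cap I\cap\rho$. Map the first into $K|\sigma(\rho)^{+K}$ by $\sigma$, and map the others as in the Claim. At the remaining measurables of $K$ below $\sigma(\rho)$, use $K^{\theta'}$ as the root.

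The target phalanx is iterable by (K4). So $\bar{\mathcal B}$ is iterable by Lemmas 1 and 3. By (A1), every tree on $\bar{\mathcal B}$ follows the resulting strategy, and hence can be translated and copied. We obtain:

$(*)_\rho$ *$\bar{\mathcal B}$ is iterable. Suppose $\mathcal Y\in X$ is a tree on the truncation, and $Z\in X$ is a passive initial segment of its last model. Then there is a $\Sigma_0$-elementary map $h$ from $X\cap Z$ into a transitive structure, with $h(A)=\sigma(A)$ for all $A\in X\cap Z\cap\mathcal P(\rho)$.*

Now $(*)_\delta$ contradicts (A2), because $H$ contains a witness whose phalanx is such a hull. So it remains to prove the Claim.

We argue by induction on $\mu$, and may therefore use $(*)_\mu$. Put $\mu'=\sigma(\mu)$. Let $U$ be the order zero measure of $K$ on $\mu'$, with ultrapower map $i_U$.

**Step 3: $S_\mu$ is not a weasel of $H$.** Take $C$, $Q$ and $i$ from Lemma 5. Put $R=i_U(\sigma(Q))$ and $e=i_U\circ\sigma\circ i$. Then (1) holds.

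The premouse $i_U(\sigma(C))$ is a level of $\mathrm{Ult}(K^{\theta'},U)$ whose $(m+1)$st projectum is $i_U(\mu')$. The premouse $R$ is a finite $m$-maximal iterate of this level, with all critical points $\ge i_U(\mu')$. Hence $U$, followed by that finite tree, is a normal tree on $K^{\theta'}$. It shows that $R$ is based at $\mu'$. Also $\rho^R_m>i_U(\mu')>\mu'^{+K}$.

**Step 4: $S_\mu$ is a weasel of $H$.** For a piece $y$ of $S_\mu$, let $\mathrm{Ult}(y,\sigma)$ be its lift-up by $\sigma$. Its elements are classes $[a,f]$, where $a\in[\mu']^{<\omega}$ and $f\in y$ is a function on $[\mu]^{|a|}$. Łoś's theorem holds in the form
$$\mathrm{Ult}(y,\sigma)\models\varphi([a,f])\iff a\in\sigma(\{u:\varphi(f(u))\}),$$
where the set on the right is computed in $y$. This structure belongs to $K$, since $H,\sigma\in K$.

*Every such lift-up is wellfounded.* It suffices to find a $\Sigma_0$-elementary map $e_0$ from $(y,\in)$ into a transitive structure that satisfies (1). Then $[a,f]\mapsto e_0(f)(a)$ preserves membership.

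* If $\mu<\mathrm{crit}(j)$, then $y\subseteq K^H$. Take $e_0=\sigma\circ j\restriction y$.
* Otherwise take $\mathcal Y,Z,k$ from Lemma 6 for $y$, and view $\mathcal Y$ as a tree on a sufficiently high truncation. Choose $X$ containing these objects and $y$, and take $h$ from $(*)_\mu$. Then $e_0=h\circ k$ works, because
$$h(k(A))\cap\mu'=h(k(A)\cap\mu)=h(A)=\sigma(A).$$

Now let $x\prec N\lhd S_\mu$ be the given piece. Choose a piece $y$ of a higher level with $x\cup\{N\}\subseteq y$. Let $Q'\in K$ be the transitive collapse of $\mathrm{Ult}(y,\sigma)$, let $i:y\to Q'$ be the canonical embedding, and put $Q=i(N)$. Then $Q$ is properly small, $K|\mu'\lhd Q$, and $i(A)=\sigma(A)$ for $A\in y\cap\mathcal P(\mu)$.

*The premouse $Q$ is iterable.* Otherwise $K$ contains a witness against $Q$ that is countable in $K$. Its model has height below $\omega_1^K<\mu'$. Since $Q'$ is a transitive model of $\mathrm{ZFC}^-$ containing $Q$ and $\mu'$, it too contains a witness against $Q$. By elementarity, $H$ then contains a witness against $N$, contrary to $\Phi$.

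By (A2), elementarity and absoluteness, $i_U(Q)$ is also iterable. It is properly small, belongs to $K$, and extends $K|\mu'^{+K}$. Lemma 4 gives an elementary $k':i_U(Q)\to R$ that is the identity on $\mu'^{+K}$, with $R$ based at $\mu'$. The map $e=k'\circ i_U\circ i\restriction x$ satisfies (1).

This proves the Claim and the proposition. ∎

### 4.3. Conclusion

Return to $V$, and apply Lemma 2 to $\mathcal B_\delta$. The first extender of $\mathcal U$ is the extender of $W$ at $\xi$, and the main branch of $\mathcal U$ starts at $W|\delta^{+W}$ without dropping.

However, the first extender on that branch has critical point $\ge\delta$ and measures only sets in $W|\xi$. Since $\xi<\delta^{+W}$, it causes a drop. This is a contradiction.

So $W$ does not move in its comparison with $K$. Let $\mathcal T$ now denote the whole tree on $K$. Its last model is unsound or has height at least $\Omega$, so it is not a proper initial segment of $W$. Thus $W\trianglelefteq M^{\mathcal T}_\infty$. By (K1), $W=M^{\mathcal T}_\infty$, the main branch does not drop, and $i^{\mathcal T}\le j$ on the ordinals.

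Finally, assume the hypothesis on fixed points, and let $\Gamma$ be the set of ordinals fixed by $j$. Then $i^{\mathcal T}$ also fixes $\Gamma$ pointwise. The collapse of $\mathrm{Hull}^K(\Gamma)$ is an iterable weasel. It computes $\alpha^+$ correctly for every sufficiently large inaccessible $\alpha$ at which $K$ does.

By (K2), $K$ embeds into this collapse, and the composite map $K\to K$ is the identity. Hence $\mathrm{Hull}^K(\Gamma)=K$, and so $i^{\mathcal T}=j$. ∎

## 5. Proof of Corollary B

Since the extender belongs to $V_\Omega$, we have $\pi(\Omega)=\Omega$, and $j=\pi\restriction K:K\to K^M$ satisfies the fixed point hypothesis of Theorem A.

**$(\dagger)$ implies (C).** Let $\mu\ge\mathrm{crit}(\pi)$ be measurable in $K^M$. Put $\lambda=\mu^{+K^M}$ and $\rho=\mathrm{cf}^M(\lambda)$. Weak covering in $M$ [MSch] gives $\rho\ge|\mu|^M>\omega$.

Suppose $\rho$ were measurable in $M$. Then $\rho=|\mu|^M$. The core model computes successors of measurable cardinals correctly [SS, Theorem 3.1], so $\lambda=\rho^{+M}$. This contradicts $\mathrm{cf}^M(\lambda)=\rho$. Hence $(\dagger)$ gives $\mathrm{cf}(\lambda)=\mathrm{cf}(\rho)>\omega$.

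**Verifying $(\dagger)$.** Countable closure clearly implies $(\dagger)$. For a nice tree, we prove $(\dagger)$ for each model by induction.

Each critical point is measurable in the model to which its extender is applied. So the branch embeddings are continuous at nonmeasurable regular cardinals. This handles limit stages.

Now let $M_{\alpha+1}=\mathrm{Ult}(M_\beta,E)$, where $E\in M_\alpha$ has critical point $\kappa$ and length $\eta$. Let $\rho$ be uncountable, regular and nonmeasurable in $M_{\alpha+1}$. If $\rho\le\eta$, then by niceness it has the same properties in $M_\alpha$, and we are done.

Suppose $\rho>\eta$. Choose a finite $a\ni\kappa$ such that $\rho$ and $\eta$ lie in the range of the factor map
$$k:N=\mathrm{Ult}(M_\beta,E_a)\to M_{\alpha+1}.$$
Say $k(\bar\rho)=\rho$. Every element of $M_{\alpha+1}$ has the form $k(g)(b)$ with $b\in[\eta]^{<\omega}$. Since $\bar\rho$ is regular in $N$ and exceeds $k^{-1}(\eta)$, the set $k''\bar\rho$ is cofinal in $\rho$. Thus $\mathrm{cf}(\rho)=\mathrm{cf}(\varepsilon)$, where $\varepsilon=\mathrm{cf}^{M_\beta}(\bar\rho)$.

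Since $E_a\in M_\beta$, the model $N$ is closed under $\kappa$-sequences in $M_\beta$. So $\varepsilon>\kappa$.

Suppose $\varepsilon$ were measurable in $M_\beta$. The ultrapower map would fix it, so it would be measurable in $N$. Every set of ordinals of size $\varepsilon$ in $M_\beta$ would also be covered by a set of size $\varepsilon$ in $N$. This gives $\bar\rho=\varepsilon$, although $\bar\rho$ is not measurable in $N$.

So $\varepsilon$ is not measurable in $M_\beta$, and $\mathrm{cf}(\varepsilon)>\omega$ by induction. ∎

## 6. Proof of Theorem C

We build two ultrapowers of $K$ that agree up to the successor of a measurable cardinal but have different first measures on it. Like Steel's example, the construction uses a collapse extension. Here absoluteness brings the example back into $K$.

Work in $K$. Let $\mu=\mathrm{crit}(E)$. We may assume that $\kappa$ is the least measurable above $\mu$. Let $U$ be the first total normal measure on $\kappa$ in the sequence. Put
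$$\chi=\kappa^{++},\qquad A=K|\kappa^+,\qquad D=V_{\mu+1}.$$
By coherence, $K|\chi\lhd\mathrm{Ult}(K,E)$.

For $a\in K|\chi$, define $g_a:D\to K|\chi$ as follows. If $f:V_\mu\to V_\mu$ and $i_E(f)(a)\in K|\chi$, let $g_a(f)=i_E(f)(a)$. Otherwise let $g_a(f)=\emptyset$. Then $g_a\in K|\chi$. Let
$$\mathfrak A=(K|\chi,\ a\mapsto g_a).$$
The objects $\mu,\kappa,A,D,U$ are definable in $\mathfrak A$.

**Lemma 8.** *There are countable $x_0,x_1\prec\mathfrak A$ and an isomorphism $\varphi:x_0\cap A\to x_1\cap A$, in the language of premice, such that:*

* *$\varphi$ fixes $x_0\cap V_{\mu+\omega}$ pointwise;*
* *$\varphi(B)\notin U$ for some $B\in x_0\cap U$.*

*Proof.* Let $i:K\to N=\mathrm{Ult}(K,U)$, and let $G$ be $\mathrm{Col}(\omega,\chi)$-generic over $K$. Note that $A\in N$ and that $A$ is countable in $N[G]$.

Call $(y,e)$ *admissible* if $y\prec i(\mathfrak A)$ is countable and $e:A\to y\cap i(A)$ is an isomorphism fixing $V^K_{\mu+\omega}$ pointwise. Let $U'$ be the set of $B\in\mathcal P(\kappa)\cap N$ such that $N[G]$ contains an admissible pair with $e(B)\in i(U)$. By homogeneity, $U'\in N$.

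In $K[G]$, the pair $(i''\mathfrak A,i\restriction A)$ is admissible. For fixed $B$, the existence of an admissible pair with $e(B)\in i(U)$ amounts to the illfoundedness of a tree in $N[G]$. Hence $U\subseteq U'$.

Since $U\notin N$, there is $B\in U'\setminus U$. Then $\kappa\setminus B\in U\subseteq U'$. So $N[G]$ contains admissible pairs $(y_0,e_0)$ and $(y_1,e_1)$ with $e_0(B)\in i(U)$ and $e_1(B)\notin i(U)$.

The triple $(y_0,y_1,e_1\circ e_0^{-1})$ is as in the lemma, but for $i(\mathfrak A)$. The tree of attempts to build such a triple belongs to $N$, so $N$ contains one. Now apply the elementarity of $i$. ∎

For $t\in\{0,1\}$, let
$$X_t=\{i_E(f)(a):f\in K,\ a\in x_t\}\prec\mathrm{Ult}(K,E).$$
Let $W_t$ be its transitive collapse, and let $\chi_t$ be the image of $\chi$. Then $W_t=\mathrm{Ult}(K,F_t)$ for a short extender $F_t$ with critical point $\mu$ and length $\chi_t$.

**The two models agree up to the successor of the image of $\kappa$.** We claim that
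$$X_t\cap A=\{h(d):h\in x_t\cap A,\ \mathrm{dom}(h)=D,\ d\in D\}.$$
The right side is contained in the left because $\mu\in x_t$, so that $D\subseteq X_t$. Conversely, each element of the left side is a value of some $g_a$ with $a\in x_t$. Replace the values of $g_a$ outside $A$ by $\emptyset$. Since $|D|<\kappa$, this gives a suitable $h\in x_t\cap A$.

For a formula $\psi$ and functions $h_1,\dots,h_n\in x_0\cap A$ with domain $D$, consider
$$\{(d_1,\dots,d_n)\in D^n:A\models\psi(h_1(d_1),\dots,h_n(d_n))\}.$$
This set belongs to $x_0\cap V_{\mu+\omega}$, so $\varphi$ fixes it. Therefore $h(d)\mapsto\varphi(h)(d)$ is a well-defined isomorphism $X_0\cap A\to X_1\cap A$ extending $\varphi$.

It follows that $A$ collapses to the same premouse $\bar A$ in $W_0$ and in $W_1$. Let $\bar\kappa$ be its largest cardinal, and put
$$\bar\lambda=o(\bar A)=\bar\kappa^{+W_0}=\bar\kappa^{+W_1}.$$
The image $U_t$ of $U$ is the first total measure on $\bar\kappa$ in $W_t$. Its index $\iota_t$ satisfies $\bar\lambda<\iota_t<\bar\lambda^{+W_t}$. By Lemma 8, $U_0\ne U_1$.

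**At most one of $W_0,W_1$ is a normal iterate of $K$.** Suppose both are. A normal tree from $K$ to $W_t$ uses the least disagreement with $W_t$ at each step. Since wellfounded branches are unique, the two trees coincide as long as they use extenders of length $\le\bar\lambda$. Let $P$ be the common model reached after those extenders.

The length of any later extender in the tree to $W_t$ is a cardinal of $W_t$ above $\bar\lambda$, so it exceeds $\iota_t$. Hence $W_t|\iota_t\trianglelefteq P$ for both $t$.

As $U_0\ne U_1$, the two indices differ. Say $\iota_0<\iota_1$. Then $U_0$ is a total measure on $\bar\kappa$ that precedes $U_1$ in the sequence of $W_1$. This is a contradiction.

Choose $t$ such that $W=W_t$ is not a normal iterate of $K$, and put $F=F_t$. This proves the first assertion of Theorem C.

**The case where the universe of $K$ is $V_\Omega$.** Now $F$ gives $\pi:V\to M$ with $M$ transitive and $K^M=W$. The measurables of $W$ that are $\ge\mu$ are $\bar\kappa$, possibly $\mu$, and cardinals above $\chi_t$.

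Condition (C) holds at $\mu$, since $\mu^{+W}=\mu^+$.

Every countable set of ordinals $\{\pi(f_n)(a_n):n<\omega\}$ is covered by
$$\{\pi(f_n)(a):n<\omega,\ a\in[\chi_t]^{<\omega}\}.$$
This set belongs to $M$ and has size at most $\chi_t$ there. So every regular cardinal of $W$ above $\chi_t$ has uncountable cofinality, and (C) holds at all measurables above $\chi_t$.

By Theorem A, (C) must fail somewhere. It therefore fails exactly at $\bar\kappa$. ∎

## References

[MS] W. Mitchell and J. Steel, *Fine Structure and Iteration Trees*, Lecture Notes in Logic 3, Springer, 1994; with the corrections in R. Schindler, J. Steel and M. Zeman, *Deconstructing inner model theory*, J. Symbolic Logic 67 (2002).

[MSch] W. Mitchell and E. Schimmerling, *Weak covering without countable closure*, Math. Res. Lett. 2 (1995).

[MSS] W. Mitchell, E. Schimmerling and J. Steel, *The covering lemma up to a Woodin cardinal*, Ann. Pure Appl. Logic 84 (1997); arXiv:math/9702207.

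[SS] E. Schimmerling and J. Steel, *The maximality of the core model*, Trans. Amer. Math. Soc. 351 (1999); arXiv:math/9702206.

[S1] R. Schindler, *Iterations of V and the core model*, arXiv:math/0104073.

[S2] R. Schindler, *The core model for almost linear iterations*, Ann. Pure Appl. Logic 116 (2002); arXiv:math/0002089.

[S3] R. Schindler, *Iterates of the core model*, J. Symbolic Logic 71 (2006), 241–251.

[Sz1] F. Schlutzenberg, *Measures in Mice*, Ph.D. thesis, UC Berkeley, 2007; arXiv:1301.4702.

[Sz2] F. Schlutzenberg, *The definability of $\mathbb E$ in self-iterable mice*, arXiv:1412.0085.

[Sz3] F. Schlutzenberg, *Fine structure from normal iterability*, arXiv:2011.10037.

[St] J. Steel, *The Core Model Iterability Problem*, Lecture Notes in Logic 8, Springer, 1996.
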